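\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\def\R{{\mathbb R}}
\def\d{{\partial}}
\def\e{\varepsilon}
\def\O{\mathcal O}
\def\eik{\phi_{\rm eik}}
\def\les{\lesssim}
\def\tn{\widetilde\nabla}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A sharp criterion for WKB analysis]{A sharp criterion for the WKB
analysis of nonlinear Schr\"odinger equations with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supercritical WKB r\'egime for defocusing Schr\"odinger
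equations with subquadratic potential and initial phase, in any
dimension. The nonlinearity may be any positive real power,
$|u|^{2\sigma}u$, or a more general function of power type, and the smooth
initial amplitude may vanish on an arbitrary set. We prove that the wave
function has a WKB approximation with subquadratic phase if and only if the
initial speed of sound is Lipschitz continuous. In particular, it has one
for all amplitudes if and only if $\sigma\ge1$. The filtered wave function
then converges in $H^1$. In Sobolev spaces, the approximation had been
justified for smooth nonlinearities, that is, for integer $\sigma$ in the
case of powers. The proof solves the Euler equations at a scale adapted to
the vacuum, and uses a weighted modulated energy.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For $x\in\R^n$, $n\ge1$, and $\e\in]0,1]$, we study
\begin{align}
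i\e\d_tu^\e+\frac{\e^2}{2}\Delta u^\e&=V(t,x)u^\e+f(|u^\e|^2)u^\e,\label{eq:nls}\\
u^\e_{\mid t=0}&=a_0^\e(x)e^{i\phi_0(x)/\e},\label{eq:CI}
\end{align}
in the limit $\e\to0$. No power of $\e$ weakens the nonlinearity, so this is
the supercritical r\'egime of geometrical optics. When
$a_0^\e=a_0+\e a_1+o(\e)$, the expected behavior is
$u^\e\approx ae^{i\phi^{(1)}}e^{i\phi/\e}$, where
\begin{equation}\label{eq:lim}
\begin{aligned}
\d_t\phi+\tfrac12|\nabla\phi|^2+V+f(|a|^2)&=0\ ;&\phi_{\mid t=0}&=\phi_0,\\
\d_ta+\nabla\phi\cdot\nabla a+\tfrac12a\Delta\phi&=0\ ;&a_{\mid t=0}&=a_0.
\end{aligned}
\end{equation}
With $\rho=|a|^2$, this is a compressible Euler system, whose speed of sound
is $\sqrt{\rho f'(\rho)}$. The phase shift $\phi^{(1)}$ is the function
$\theta$ obtained by solving, on $\{a\ne0\}$, the linear system
\begin{equation}\label{eq:cor}
\begin{aligned}
(\d_t+\nabla\phi\cdot\nabla)\theta+\rho f'(\rho)h&=0\ ;&\theta_{\mid t=0}&=0,\\
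(\d_t+\nabla\phi\cdot\nabla)h+\rho^{-1}\DIV\big(\rho\nabla\theta+\IM(\bar a\nabla a)\big)&=0\ ;&h_{\mid t=0}&=h_0,
\end{aligned}
\end{equation}
with $h_0=2\RE(a_1/a_0)$.

\smallbreak
For analytic data, this picture was established in \cite{Ge,Th}. In Sobolev
spaces, E.~Grenier \cite{Gr} proved it for $V=0$ and $f$ smooth with $f'>0$
on $[0,\infty[$. R.~Carles \cite[Theorem~1.3]{Ca} extended this result to
subquadratic $V$ and $\phi_0$, assuming $xa_0,xa_1\in H^\infty$; that theorem
is our starting point. The condition $f'(0)>0$ was later relaxed.
T.~Alazard and R.~Carles \cite{AC1} treated $f(y)=y^\sigma$ for
$\sigma\in\mathbb N$ and $n\le3$. D.~Chiron and F.~Rousset \cite{CR} treated
every dimension and every $f\in C^\infty([0,\infty[)$ which is not flat at
the origin and has $f'>0$ on $]0,\infty[$, for $V=0$ and real-valued $a_0$.
See \cite{CaBook} for an account of the subject.

\smallbreak
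In all these works the nonlinearity is smooth. This leaves out non-integer
powers, and the Lee--Huang--Yang correction $f(y)=y+y^{3/2}$. For such $f$,
even \eqref{eq:lim} falls outside the standard theory. The symmetrization of
\cite{MUK} requires $|a_0|^\sigma\in H^s$ with $s>n/2+1$, and at a simple
zero of a real-valued $a_0$ this fails as soon as $n\ge2\sigma-1$. The
purpose of this paper is to decide, for every $\sigma>0$ and every smooth
$a_0$, whether the approximation holds. We keep the geometrical framework of
\cite{Ca}, and require no momenta.

\begin{hyp}[Geometrical]\label{hyp:geom}
The functions $V$ and $\phi_0$ are real-valued and $C^\infty$. Their space
derivatives of order at least two are bounded, locally uniformly in time.
\end{hyp}

\begin{hyp}[Analytical]\label{hyp:ana}
We have $a_0^\e=a_0+\e a_1^\e$, with $a_0\in H^\infty=\cap_sH^s(\R^n)$. For
every $s$, the family $(a_1^\e)$ is bounded in $H^s$, and converges in $H^s$
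to $a_1$ as $\e\to0$.
\end{hyp}

By \cite[Lemma~1.1 and \S2]{Ca}, there is $T_0>0$ such that
\[
\d_t\eik+\tfrac12|\nabla\eik|^2+V=0\ ;\quad{\eik}_{\mid t=0}=\phi_0
\]
has a smooth solution on $[0,T_0]\times\R^n$, with bounded space derivatives
of order at least two. The flow $y\mapsto x(t,y)$ of $\nabla\eik$ is a
diffeomorphism of $\R^n$. Its space derivatives of positive order, and those
of its inverse, are bounded. We write $D=\d_t+\nabla\eik\cdot\nabla$, and
always take $T\le T_0$.

\subsection{Nonlinearities of power type}

\begin{hyp}[Power type]\label{hyp:f}
The function $f$ is continuous on $[0,\infty[$, and $f(0)=0$. On
$]0,\infty[$, it is smooth and $0<yf'(y)\le Cf(y)$. For $0<y\le1$,
\[
f(y)\le Cyf'(y)\quad;\quad y^k|f^{(k)}(y)|\le C_kf(y),\quad\forall k\ge1.
\]
\end{hyp}

Examples are $y^\sigma$ for any $\sigma>0$, finite sums of such powers with
positive coefficients, and $y^\sigma/(1+y^\sigma)$. The initial speed of
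sound is comparable to
\[
c_0=\sqrt{f(|a_0|^2)}.
\]

Since \eqref{eq:nls} may be energy-supercritical, we use weak solutions, as
in \cite{AC2}. We call \emph{admissible} any limit of solutions of the
equation with truncated nonlinearity; see Section~\ref{sec:weak}. Admissible
solutions always exist, and every bounded solution in $C([0,T];L^2)$ is
admissible. In the energy-subcritical case, the admissible solution is the
usual, unique one.

\begin{theo}\label{theo:main}
Let $n\ge1$. Under Assumptions~\ref{hyp:geom}, \ref{hyp:ana} and
\ref{hyp:f}, the following statements are equivalent.
\begin{itemize}
\item[(i)] The function $c_0$ is Lipschitz continuous on $\R^n$.
\item[(ii)] There are $T>0$, a real-valued $\phi\in C^1([0,T]\times\R^n)$
with $\phi_{\mid t=0}=\phi_0$ and $\nabla^2\phi\in L^1([0,T];L^\infty)$, and
admissible solutions $u^\e$, such that $u^\e e^{-i\phi/\e}$ converges in
$L^2_{\rm loc}([0,T]\times\R^n)$ along some sequence $\e\to0$.
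\item[(iii)] There are $T>0$, a solution of \eqref{eq:lim} on $[0,T]$ with
$\phi\in C^1$, $\nabla^2\phi\in L^\infty$, $a\in L^\infty([0,T];H^1\cap
W^{1,\infty})$, and a solution $(\phi^{(1)},h)$ of \eqref{eq:cor} with
$h_0=2\RE(a_1/a_0)$, such that all admissible solutions satisfy
\begin{equation}\label{eq:conv}
\big\|u^\e e^{-i\phi/\e}-ae^{i\phi^{(1)}}\big\|_{L^\infty([0,T];H^1)}\to0\quad\text{as }\e\to0.
\end{equation}
\end{itemize}
When they hold, the error in \eqref{eq:conv} is $\O(\e^{1/4})$ if
$a_0^\e=a_0$. For $n\le2$, the convergence is also uniform on
$[0,T]\times\R^n$.
\end{theo}

Here $ae^{i\phi^{(1)}}=0$ where $a=0$. Since
$|\nabla c_0|\le Cc_0|\nabla a_0|/|a_0|$, condition (i) is automatic if
$f(y)=\O(y)$ near the origin. The converse is seen by taking $a_0(x)=x_1$
near $x=0$. Hence:

\begin{cor}\label{cor:all}
The approximation \emph{(iii)} holds for every $a_0\in H^\infty$ if and only
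if $f(y)=\O(y)$ as $y\to0$. For $f(y)=y^\sigma$, $\sigma\in]0,\infty[$, this
means $\sigma\ge1$.
\end{cor}

For $\sigma<1$, Theorem~\ref{theo:main} still yields the approximation for
Gaussians, or for $a_0=b^k$ with $b\in H^\infty$ and an integer
$k\ge1/\sigma$.

\subsection{Smooth nonlinearities}

For non-integer $\sigma$ and large $n$, there are smooth data for which no
solution exists in $C([0,T];H^s)$ with $s>n/2$ (see \cite{PT}). The
conclusion of \cite[Theorem~1.3]{Ca} therefore cannot be kept as it stands.
For smooth $f$ nothing is lost, as the next statement shows. It contains the
approximation proved in \cite{Ca}, and is obtained by adapting the method of
\cite{CR} to potentials and complex amplitudes.

\begin{theo}\label{theo:smooth}
Let Assumptions~\ref{hyp:geom} and \ref{hyp:ana} hold. Let
$f\in C^\infty([0,\infty[)$ satisfy $f(0)=0$, $f'>0$ on $]0,\infty[$, and
$f^{(k)}(0)\neq0$ for some $k$. There is $T>0$ such that, for all
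$\e\in]0,1]$, \eqref{eq:nls}--\eqref{eq:CI} has a unique solution with
$u^\e e^{-i\eik/\e}\in C([0,T];H^\infty)$. Moreover, \eqref{eq:conv} holds
with $H^1$ replaced by any $H^s$, for some $a$, $\phi-\eik$, $\phi^{(1)}$ in
$C([0,T];H^\infty)$, where $(a,\phi)$ solves \eqref{eq:lim}.
\end{theo}

\begin{rema}
Two questions are left open. For nonsmooth $f$ and $n\ge3$, we do not prove
uniform convergence, except for large powers (Remark~\ref{rem:large}). When
(i) fails, we do not exclude an approximation with a phase rougher than in
(ii).
\end{rema}

For the one-dimensional Euler equations, the role of a linearly vanishing
speed of sound is known from \cite{LY,JM}. We handle an arbitrary vacuum set
through a stopping-time length $\ell$, in the spirit of Calder\'on--Zygmund
decompositions. Condition (i) says that sound needs a time of order at least
one to cross a ball of radius $\ell$, so \eqref{eq:lim} can be solved ball
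by ball, as in the uniformly local theory of \cite{Ka}. This is done in
Section~\ref{sec:euler}. Admissible solutions are constructed in
Section~\ref{sec:weak}. In Section~\ref{sec:conv}, we cut the WKB ansatz off
where $\ell\les\sqrt\e$, and prove (i)$\Rightarrow$(iii). The functional
used there combines the modulated energy of \cite{Br,LZ,AC2}, the linearized
energy of \cite{CR}, and a Hardy-type term which absorbs the singularities
of the ansatz. Section~\ref{sec:nec} proves (ii)$\Rightarrow$(i); the
implication (iii)$\Rightarrow$(ii) is obvious. Theorem~\ref{theo:smooth} is
proved in Section~\ref{sec:smooth}.

\section{The limit system}\label{sec:euler}

Assumptions~\ref{hyp:geom}--\ref{hyp:f} are in force until the end of
Section~\ref{sec:nec}. On bounded subsets of $]0,\infty[$, we have
$yf'\simeq f$ and $y^k|f^{(k)}|\les f$. There are $0<\sigma_1\le\sigma_2$
such that, on such sets,
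\begin{equation}\label{eq:power}
(z/y)^{\sigma_2}\le f(z)/f(y)\les(z/y)^{\sigma_1},\quad0<z\le y.
\end{equation}
The first inequality holds on all of $]0,\infty[$. We fix an integer
$K>n/2+7$ with $K\sigma_1\ge1$.

\subsection{A length adapted to the vacuum}

Call a ball of radius $r\le1$ \emph{good} if, on this ball,
\[
a_0\ne0\quad\text{and}\quad r^{|\alpha|}|\d^\alpha a_0|\le|a_0|,\quad1\le|\alpha|\le K.
\]
Let $\ell_0(x)$ be the largest radius of a good open ball centered at $x$,
with $\ell_0(x)=0$ if $a_0(x)=0$. A ball contained in a good ball is good,
so $\ell_0$ is $1$-Lipschitz. It is positive exactly on
$\Omega_0=\{a_0\ne0\}$. On $B(x,\ell_0(x))$, we have $|a_0|\simeq|a_0(x)|$.

\begin{lem}\label{lem:ell}
We have $|a_0|\les\ell_0$, and
\begin{equation}\label{eq:layer}
\int_{0<\ell_0\le r}\frac{|a_0|^2}{\ell_0^2}\,dx\les r,\quad\forall r>0.
\end{equation}
Moreover, the following are equivalent:
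\begin{itemize}
\item[(a)] $c_0$ is Lipschitz continuous.
\item[(b)] $c_0(y)\les c_0(x)+|x-y|$ for all $x,y\in\R^n$.
\item[(c)] $c_0\les\ell_0$.
\end{itemize}
\end{lem}

\begin{proof}
Tile $\R^n$ by unit cubes $Q$, and set $M_Q=\|a_0\|_{W^{K,\infty}(3Q)}$. By
Sobolev embedding, $\sum M_Q^2<\infty$. Let $x\in Q\cap\Omega_0$. If
$\ell_0(x)<1$, one of the inequalities defining a good ball is an equality
at some point of $\overline{B(x,\ell_0(x))}$. Separating the cases
$|\alpha|=1$ and $|\alpha|\ge2$, we get
\[
|a_0(x)|/\ell_0(x)\les|\nabla a_0(x)|+\ell_0(x)M_Q.
\]
This is also true if $\ell_0(x)=1$. In particular,
$|a_0|\les M_Q\ell_0$ on $Q$. Let $g$ be $\RE a_0$ or $\IM a_0$, let
$g_k=\max(-k,\min(g,k))$, and let $\zeta_Q\ge0$ be a cutoff equal to $1$ on
$Q$ and supported in $3Q$. Then
\[
\int_{Q\cap\{|g|<k\}}|\nabla g|^2\le\int\zeta_Q\nabla g_k\cdot\nabla g=-\int g_k\DIV(\zeta_Q\nabla g)\les kM_Q.
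\]
Taking $k=CrM_Q$ and summing over $Q$ gives \eqref{eq:layer} for $r\le1$,
hence for all $r$.

Clearly (a) implies (b). Assume (b), take $x\in\Omega_0$, and set
$r=\min(c_0(x),1)$. On $B(x,r)$ we have $c_0\les c_0(x)$, hence
$|a_0|\les|a_0(x)|$ by \eqref{eq:power}. Also
$r^K\les|a_0(x)|^{K\sigma_1}\les|a_0(x)|$. By interpolation, for
$|\alpha|\le K$,
\[
r^{|\alpha|}\sup_{B(x,r)}|\d^\alpha a_0|\les\sup_{B(x,r)}|a_0|+r^K\|\nabla^Ka_0\|_{L^\infty}\les|a_0(x)|.
\]
So $B(x,r/C)$ is good for a fixed large $C$, which gives (c). Finally, (c)
yields $|\nabla c_0|\les c_0/\ell_0\les1$ on $\Omega_0$. Since $c_0$ is
continuous and vanishes outside $\Omega_0$, (a) follows.
\end{proof}

\subsection{Construction of the profiles}

Set $\ell(t,x(t,y))=\ell_0(y)$ and $\Omega=\{\ell>0\}$, so that $D\ell=0$
and $|\nabla\ell|\les1$. With $\phi=\eik+\varphi$, \eqref{eq:lim} reads
\begin{equation}\label{eq:lim2}
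D\varphi+\tfrac12|\nabla\varphi|^2+f(|a|^2)=0\ ;\quad
Da+\nabla\varphi\cdot\nabla a+\tfrac12a\Delta\phi=0,
\end{equation}
with data $(0,a_0)$. For $h_0\in C^\infty(\Omega_0;\R)$ and $y\in\Omega_0$,
let
\[
[h_0](y)=\max_{|\alpha|\le K}\ \ell_0(y)^{|\alpha|}\sup_{B(y,\ell_0(y))}|\d^\alpha h_0|.
\]

\begin{prop}\label{prop:euler}
Let $c_0$ be Lipschitz. For some $T>0$, \eqref{eq:lim2} has a smooth
solution on $\Omega\cap\{t\le T\}$ such that $|a(t,x(t,y))|\simeq|a_0(y)|$
and, for $0\le k\le3$,
\begin{equation}\label{eq:symb}
|\nabla^ka|\les|a|\ell^{-k},\quad|\nabla^k\varphi|\les\ell^{2-k},\quad f(|a|^2)\les\ell^2.
\end{equation}
On the same set, \eqref{eq:cor} has a smooth solution, which is an affine
function of $h_0$. At the point $(t,x(t,y))$, for $0\le k\le3$,
\begin{equation}\label{eq:symb1}
\ell^k|\nabla^k\theta|+\ell^{k+2}|\nabla^kh|\les1+\ell^2[h_0](y),
\end{equation}
with a constant independent of $h_0$. The linear part of the map
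$h_0\mapsto(\theta,h)$ satisfies \eqref{eq:symb1} without the term $1$.
\end{prop}

\begin{proof}
Use $y$ as the space variable. Then $D=\d_t$, the domain becomes
$[0,T]\times\Omega_0$, and $\nabla=\mathcal A(t,y)\nabla_y$, where
$\mathcal A$ and its $y$-derivatives are bounded. We first regard
$\nabla\varphi$ and $\nabla\theta$ as unknown vector fields.

\smallbreak\noindent\emph{Step 1: one ball.}
Fix $y_0\in\Omega_0$, $r=\ell_0(y_0)$ and $\rho_*=|a_0(y_0)|^2$. Set
$y=y_0+rz$, $\tn=r\nabla=\mathcal A\nabla_z$, and
\[
\nabla\varphi=rU,\quad a=a_0(y_0)e^{p/2+i\vartheta},\quad
\nu^2=\frac{f(\rho_*)}{r^2},\quad\kappa(p)=\frac{\rho_*e^pf'(\rho_*e^p)}{f(\rho_*)}.
\]
With $D_U=\d_t+U\cdot\tn$, the equations become
\begin{equation}\label{eq:resc}
\begin{aligned}
D_UU+\nu^2\kappa(p)\tn p&=-(\nabla^2\eik)U,\\
D_Up+\tn\cdot U&=-\Delta\eik,\qquad D_U\vartheta=0.
\end{aligned}
\end{equation}
The following facts hold uniformly in $y_0$. By Lemma~\ref{lem:ell},
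$0<\nu\les1$. The function $\kappa$, its derivatives and $1/\kappa$ are
bounded on bounded sets. At $t=0$, $U=0$ and $p,\vartheta$ are bounded in
$W^{K,\infty}(|z|<1)$. We multiply these data, and the source $\Delta\eik$,
by a fixed cutoff supported in $\{|z|<1\}$ and equal to $1$ for
$|z|\le1/2$, and we solve \eqref{eq:resc} for $z\in\R^n$.

The system for $(U,p)$ is symmetrized by
$\operatorname{diag}(I_n,\nu^2\kappa(p))$, so it has a local smooth
solution, which persists as long as its Lipschitz norm is bounded
\cite[Chap.~2]{Ma}. To obtain bounds independent of $\nu$, let
\[
{\bf e}_k(U,p)=\|U\|_{H^k}+\nu\|p\|_{H^k}+\|p\|_{H^{k-1}},
\]
and note that ${\bf e}_K$ controls $(U,p)$ in $W^{2,\infty}$ and $\d_tp$ in
$L^\infty$. Differentiate in time
\[
\sum_{|\alpha|\le K}\int\big(|\d^\alpha U|^2+\nu^2\kappa(p)|\d^\alpha p|^2\big)dz+\|p\|_{H^{K-1}}^2.
\]
In the sum, the terms with $K+1$ derivatives disappear after an integration
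by parts. By Moser's inequalities, the remaining terms and the commutators
are bounded by a function of ${\bf e}_K$, because each derivative of order
$K$ of $p$ comes with a factor $\nu$. The last term is handled by viewing
the second equation as a transport equation, with source bounded in
$H^{K-1}$ by $C(1+\|U\|_{H^K})$. Hence ${\bf e}_K\les1$ and
$\|\vartheta\|_{H^{K-1}}\les1$ on an interval $[0,T]$ independent of $y_0$.

\smallbreak\noindent\emph{Step 2: the corrector.}
For $U_1=r\nabla\theta$ and $p_1=r^2h$, \eqref{eq:cor} gives
\begin{align*}
D_UU_1+\nu^2\tn\big(\kappa(p)p_1\big)&=-(\nabla^2\eik+\tn U)U_1,\\
D_Up_1+\tn\cdot U_1&=-\tn p\cdot(U_1+\tn\vartheta)-\tn\cdot\tn\vartheta.
\end{align*}
We cut off the data as before. This linear system has the same principal
part as the previous one, and its source is bounded in $H^{K-3}$. The same
estimate yields ${\bf e}_{K-3}(U_1,p_1)\les1+r^2[h_0](y_0)$ on $[0,T]$,
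where the term $1$ is due to the source. Recall that
$H^{K-4}\subset W^{3,\infty}$.

\smallbreak\noindent\emph{Step 3: gluing.}
In the variable $y$, the propagation speeds of these systems are $\O(r)$.
Suppose $y\in B(y_0,r/4)\cap B(y_0',r'/4)$, with $r'=\ell_0(y_0')$. Then
$r\simeq r'$, and on $B(y,\min(r,r')/4)$ both local solutions solve the
uncut equations with the same data. By uniqueness in cones, they agree at
$y$ for $t\le T$, after decreasing $T$ by an amount independent of
$y_0,y_0'$. We thus obtain $a$, $h$ and vector fields $v=rU$, $v_1=U_1/r$
on $[0,T]\times\Omega_0$. The bounds at $y_0$ are read at $z=0$.

Since $|v|\les\ell$, the integral curves of $\nabla\eik+v$ stay in
$\Omega$. The curl of $v$ solves a homogeneous linear transport equation, so
it vanishes. Define $\varphi$ by $D\varphi=-\frac12|v|^2-f(|a|^2)$, and
$\theta$ by the first equation of \eqref{eq:cor}, with zero data. Then
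$\nabla\varphi-v$ and $\nabla\theta-v_1$ solve homogeneous linear transport
equations, and vanish too. The bounds on $\varphi$ and $\theta$ themselves
follow from $|D\varphi|\les\ell^2$ and
$|D\theta|\les\ell|\nabla\theta|+\ell^2|h|$.
\end{proof}

Extend $a$ and $\varphi$ by zero outside $\Omega$. By \eqref{eq:symb} and
Lemma~\ref{lem:ell}, $\varphi$ is $C^1$ with $\nabla^2\varphi\in L^\infty$,
$a$ is locally Lipschitz in $(t,x)$ and bounded in $H^1\cap W^{1,\infty}$,
and \eqref{eq:lim} holds on $[0,T]\times\R^n$.

\section{Admissible solutions}\label{sec:weak}

Let $\tau$ be smooth, concave and nondecreasing, with $\tau(y)=y$ for
$y\le1$, and constant for $y\ge2$. For $m\ge1$, set
\[
f_m(y)=f\big(m\tau(y/m)\big),\quad F_m(y)=\int_0^yf_m,\quad g_m(z)=f_m(|z|^2)z.
\]
Then $f_m\le f$, with equality on $[0,m]$. Uniformly in $m$,
$0\le yf_m'\les f_m$, hence $f_m(2y)\les f_m(y)$ and $F_m\simeq yf_m$. The
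map $g_m$ is $C^1$ and globally Lipschitz.

In terms of $\psi=u^\e e^{-i\eik/\e}$, the equation with $f_m$ in place of
$f$ reads
\begin{equation}\label{eq:psi}
D\psi+\tfrac12\psi\Delta\eik-i\tfrac\e2\Delta\psi=-\tfrac i\e g_m(\psi)\ ;\quad\psi_{\mid t=0}=a_0^\e.
\end{equation}
The propagator $\mathcal S(t,s)$ of the left hand side is unitary on $L^2$.
It is bounded on each $H^k$ uniformly in $\e$, by the estimates of
\cite[Proposition~3.1]{Ca} with $f=0$. It differs from the propagator of the
linear Schr\"odinger equation by unimodular factors. So by \cite{Fu}, after
decreasing $T_0$,
\begin{equation}\label{eq:disp}
\|\mathcal S(t,s)\|_{L^1\to L^\infty}\les|\e(t-s)|^{-n/2},\quad t,s\in[0,T_0].
\end{equation}
The Picard iterates for \eqref{eq:psi} converge in $C([0,T_0];L^2)$ and stay
bounded in $H^1$. This gives a unique solution
$\psi_m\in C([0,T_0];H^1)$. Its mass is conserved. The energy identity,
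which is \eqref{eq:id} below with $A=N=\Psi=0$, and Gronwall's lemma yield
\begin{equation}\label{eq:apriori}
\|\psi_m(t)\|_{L^2}^2+\|\e\nabla\psi_m(t)\|_{L^2}^2+\int F_m(|\psi_m(t)|^2)\,dx\les1,
\end{equation}
uniformly in $m$ and $\e$. Since $|z||g_m(z)|\les F_m(|z|^2)$, the functions
$g_m(\psi_m)$ are locally equi-integrable. For fixed $\e$, the theorems of
Rellich and Ascoli show that $(\psi_me^{i\eik/\e})_m$ is relatively compact
in $C([0,T];L^2_{\rm loc})$. Its limit points as $m\to\infty$ are the
\emph{admissible solutions}. They solve \eqref{eq:nls}--\eqref{eq:CI} in the
sense of distributions, and inherit \eqref{eq:apriori} and the local
conservation of mass.

A bounded solution in $C([0,T];L^2)$ solves the truncated equation for large
$m$, so it is admissible. If $f(y)=\O(y^\sigma)$ at infinity with
$(n-2)\sigma<2$, the admissible solution is unique, by the usual argument
based on Strichartz estimates \cite[Chap.~4]{Caz}. We shall not use this
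fact.

\section{Convergence}\label{sec:conv}

We assume (i) and prove (iii). Let $\e$ be small, let $\eta$ be a parameter
with $\e^{1/4}\le\eta\le1$, and set
\[
\delta=\sqrt\e,\quad\lambda=\ell+\delta,\quad\gamma=\delta/\lambda.
\]
Implicit constants do not depend on $\e$, $\eta$ or $m$. Splitting $\Omega$
into $\{\ell\le\delta\}$ and the sets $\{2^j\delta<\ell\le2^{j+1}\delta\}$,
we deduce from \eqref{eq:layer} that
\begin{equation}\label{eq:gamma}
\|\gamma a/\ell\|_{L^2(\Omega_t)}^2\les\delta,\quad\text{where }\Omega_t=\{\ell(t,\cdot)>0\}.
\end{equation}

\subsection{The approximate solution}

Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ on $[0,1]$ and
$\zeta=1$ on $[2,\infty[$. Let $(\theta,h)$ be given by
Proposition~\ref{prop:euler} with
\begin{equation}\label{eq:h0}
h_0=2\RE(a_1^\e/a_0)\,\zeta(|a_0|/\eta),\quad\text{so that }[h_0]\les1/\eta.
\end{equation}
By \eqref{eq:symb1}, $\e|h|\les\e/\ell^2+\e/\eta$. We can therefore fix
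$\Lambda\ge1$ such that $\e|h|\le1/2$ where $\ell\ge\Lambda\delta$. Let
$\chi(t,x(t,y))=\chi_0(y)$, where $\chi_0$ is the indicator function of
$\{\ell_0\ge(\Lambda+1)\delta\}$, mollified at scale $\delta$. Then
$D\chi=0$, $|\nabla^k\chi|\les\lambda^{-k}$, and $\chi=0$ where
$\ell\le\Lambda\delta$. We have $\chi=1$ in the \emph{bulk}
$\{\ell>(\Lambda+2)\delta\}$, whose complement we call the \emph{layer}.
Define
\begin{gather*}
\Psi=\chi(\varphi+\e\theta),\quad A=\chi a\sqrt{1+\e h},\quad N=\rho(1+\e\chi h),\\
\Phi=\eik+\Psi,\quad L=\d_t+\nabla\Phi\cdot\nabla+\tfrac12\Delta\Phi.
\end{gather*}
The reference density $N$ equals $|A|^2$ in the bulk, but it is not cut off
in the layer. The errors are measured by
\begin{align*}
\beta&=\e^{-1}\big(D\Psi+\tfrac12|\nabla\Psi|^2+f(N)\big),&
R&=LA-i\tfrac\e2\Delta A+i\beta A,\\
S&=\d_tN+\DIV(N\nabla\Phi),&Z&=S+\e\IM(\bar A\Delta A).
\end{align*}

\begin{lem}\label{lem:app}
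We have $N\simeq|a|^2$, $f(N)\les\lambda^2$, and
\begin{align*}
|\nabla^k\Psi|&\les\lambda^{2-k},&|\nabla^kA|&\les|a|\lambda^{-k}&&(k\le3),\\
|\nabla^k\beta|&\les\gamma\lambda^{-k},&|\nabla^kR|&\les\gamma|a|\lambda^{-k}&&(k\le1),\\
|S|&\les N,&|Z|&\les\e\gamma|a|^2\lambda^{-2}.
\end{align*}
\end{lem}

\begin{proof}
Let $\mu=\e/\lambda^2+\e/\eta$. Since $\eta^2\ge\delta$ and $\lambda\le2$,
we have $\mu\les\gamma\le1$ and $\mu^2\lambda^2\les\e\gamma$. On the support
of $\chi$, $\ell\simeq\lambda$, and \eqref{eq:symb1} gives
\[
\e|\nabla^k\theta|\les\mu\lambda^{2-k},\quad\e|\nabla^kh|\les\mu\lambda^{-k},\quad k\le3.
\]
By the equations, $Da$, $D\varphi$, $D\theta$ and $Dh$ obey the same bounds
as $a$, $\varphi$, $\theta$ and $h$, for $k\le1$. The estimates on $N$,
$\Psi$, $A$ and $S=DN+\nabla\Psi\cdot\nabla N+N\Delta\Phi$ follow. Note also
that $|\nabla f(N)|\les\ell$.

In the layer, $\lambda^2\simeq\e$ and $\gamma\simeq1$, so each term in the
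definitions of $\beta$, $R$ and $Z$ has the required size. In the bulk,
\eqref{eq:lim} and \eqref{eq:cor} give
\begin{align*}
\e\beta&=\tfrac{\e^2}2|\nabla\theta|^2+f(\rho+\e\rho h)-f(\rho)-\e\rho f'(\rho)h,\\
LA&=a\,(\d_t+\nabla\phi\cdot\nabla)\sqrt{1+\e h}+\e\nabla\theta\cdot\nabla A+\tfrac\e2A\Delta\theta,\\
Z&=\e^2\DIV\big(h(\rho\nabla\theta+\IM(\bar a\nabla a))\big).
\end{align*}
By Taylor's formula and $f(\rho)\les\lambda^2$, we get
$\e|\nabla^k\beta|\les\mu^2\lambda^{2-k}$ for $k\le1$. Likewise,
$|\nabla^kLA|+\e|\nabla^k\Delta A|\les\mu|a|\lambda^{-k}$ and
$|Z|\les\mu^2|a|^2$.
\end{proof}

\subsection{A weighted modulated energy}

\begin{prop}\label{prop:stab}
If $u^\e$ is admissible, then $w=u^\e e^{-i\Phi/\e}-A$ satisfies
\[
\sup_{0\le t\le T}\big(\|\nabla w\|_{L^2}+\|w/\lambda\|_{L^2}\big)\les\e^{1/4}+\eta^{\sigma_1}.
\]
The term $\eta^{\sigma_1}$ can be omitted if $a_1^\e=0$.
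\end{prop}

\begin{proof}
By lower semicontinuity, it suffices to consider the truncated equation,
with $m$ larger than $4\sup N$ and $\|a_0^\e\|_{L^\infty}^2$. Set
$b=\psi_me^{-i\Psi/\e}$, $w=b-A$, $\varrho=|b|^2$, and
\begin{gather*}
q=\frac{f_m(\varrho)-f(N)}\e,\quad H=F_m(\varrho)-F_m(N)-f(N)(\varrho-N)\ge0,\\
G=\e q-f'(N)(\varrho-N),\quad P=\e q(\varrho-N)+NG-H.
\end{gather*}
The products $NG$ and $SG$ are set to zero where $N=0$. We shall estimate
\[
E(t)=\int\Big(\frac12|\nabla w|^2+\frac{|w|^2}{2\lambda^2}+\frac H{\e^2}\Big)dx.
\]

\smallbreak\noindent\emph{Step 1: two identities.}
We have
\[
Lb=i\tfrac\e2\Delta b-i(\beta+q)b\ ;\quad Lw=i\tfrac\e2\Delta w-i\beta w-iqb-R.
\]
The functions $qb=(g_m(b)-f(N)b)/\e$, $\beta w$ and $R$ belong to
$L^\infty_tH^1$, and $\d_tb\in L^\infty_tH^{-1}_{\rm loc}$. The field
$\nabla\Phi$ is Lipschitz in $x$, and $f(N)$ is locally Lipschitz in
$(t,x)$. The computations below are therefore justified by a mollification
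in $x$, Friedrichs' lemma, and a cutoff at infinity.

Differentiating the equation for $w$, we find
\[
\frac d{dt}\int\frac12|\nabla w|^2=I+\IM\int\nabla(qb)\cdot\nabla\bar w,
\]
where
\[
I=-\RE\int\nabla\bar w\cdot\Big((\nabla^2\Phi)\nabla w+\frac w2\nabla\Delta\Phi+iw\nabla\beta+\nabla R\Big).
\]
Next, $\d_t\varrho+\DIV(\varrho\nabla\Phi)=-\e\IM(\bar b\Delta b)$, while
$\d_\varrho H=\e q$ and $\d_NH=G-\e q$. Hence
\[
\frac d{dt}\int\frac H{\e^2}=-\IM\int\nabla(qb)\cdot\nabla\bar b+\frac1{\e^2}\int\big(S(G-\e q)-P\Delta\Phi\big).
\]
The two terms containing $\nabla(qb)$ add up to
$-\int q\IM(\bar b\Delta A)$. Writing $b=A+w$, we obtain
\begin{equation}\label{eq:id}
\begin{aligned}
\frac d{dt}\int\Big(\frac12|\nabla w|^2+\frac H{\e^2}\Big)={}&I-\int q\Big(\IM(\bar w\Delta A)+\frac Z\e\Big)\\
&+\frac1{\e^2}\int(SG-P\Delta\Phi).
\end{aligned}
\end{equation}
Since $D\lambda=0$ and $\IM(\bar wb)=\IM(\bar wA)$, we also have
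\begin{equation}\label{eq:id2}
\begin{aligned}
\frac d{dt}\int\frac{|w|^2}{2\lambda^2}={}&-\int\frac{\nabla\lambda}{\lambda^3}\cdot\big(|w|^2\nabla\Psi+\e\IM(\bar w\nabla w)\big)\\
&+\int\frac{q\IM(\bar wA)-\RE(\bar wR)}{\lambda^2}.
\end{aligned}
\end{equation}

\smallbreak\noindent\emph{Step 2: pointwise bounds.}
If $\varrho\le4N$ and $N>0$, then
\begin{equation}\label{eq:near}
H\simeq f(N)\frac{(\varrho-N)^2}N,\quad\e|q|\les f(N)\frac{|\varrho-N|}N,\quad N|G|\les H.
\end{equation}
For $\varrho\ge N/2$, this is Taylor's formula. For $\varrho\le N/2$, it
follows from the monotonicity of $H$ in $\varrho$ and from $0\le
f(\varrho)\le f(N)$. If $\varrho>4N$, then
$f_m(\varrho/2)\ge f(2N)\ge(1+c)f(N)$ for a fixed $c>0$, so
\begin{equation}\label{eq:far}
H\ge\frac\varrho2\big(f_m(\varrho/2)-f(N)\big)\gtrsim\varrho f_m(\varrho),\quad0\le\e q\le f_m(\varrho).
\end{equation}
In both cases, $N|G|+|P|\les H$.

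\smallbreak\noindent\emph{Step 3: Gronwall's lemma.}
Add \eqref{eq:id} and \eqref{eq:id2}. By Lemma~\ref{lem:app},
\eqref{eq:gamma} and $\e\le\lambda^2$,
\[
\frac{dE}{dt}\les E+\delta+\int\frac{|q||a|}{\lambda^2}\big(|w|+\gamma|a|\big)dx.
\]
Where $\varrho\le4N$, \eqref{eq:near} gives
$\e|q||a|\les\sqrt{f(N)H}\les\lambda\sqrt H$. The integrand is then at most
$C(H/\e^2+|w|^2/\lambda^2+\gamma^2|a|^2/\lambda^2)$. Where $\varrho>4N$, we
have $|a|+|w|\les\sqrt\varrho$. By \eqref{eq:far}, the integrand is then at
most $C\varrho f_m(\varrho)/(\e\lambda^2)\les H/\e^2$. Therefore
$E(t)\les E(0)+\delta$.

\smallbreak\noindent\emph{Step 4: the initial energy.}
At $t=0$, $\Psi=0$ and $w=\e a_1^\e+a_0(1-\chi_0\sqrt{1+\e h_0})$. The last
term is $\O(\gamma|a_0|)$, with gradient $\O(\gamma|a_0|/\ell_0)$. By
\eqref{eq:gamma}, the first two terms of $E(0)$ are $\O(\delta)$. For the
third one, $yf'\les f$ gives
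\[
H\le(\varrho-N)(f(\varrho)-f(N))\les f(\varrho+N)(\sqrt\varrho-\sqrt N)^2.
\]
At the points of the bulk where $|a_0|\ge2\eta$, we have
$\varrho-N=\e^2|a_1^\e|^2$. These points contribute
$\O(\e^2/\eta^2)=\O(\delta)$. Elsewhere $|a_0|\les\eta$, because
$|a_0|\les\ell_0\les\delta$ in the layer. There
$\varrho+N\les\eta^2$ and $|\sqrt\varrho-\sqrt N|\les\e|a_1^\e|$, so the
contribution is $\O(\eta^{2\sigma_1}\|a_1^\e\|_{L^2}^2)$.
\end{proof}

\subsection{End of the proof of (i)$\Rightarrow$(iii)}

Let $a^\e=u^\e e^{-i\phi/\e}$ and $\omega=(\Psi-\varphi)/\e$, so that
$a^\e=(A+w)e^{i\omega}$. In the bulk, $\omega=\theta$. In the layer,
$|\nabla\omega|\les1/\delta$. The difference $Ae^{i\omega}-ae^{i\theta}$ is
$\O(\gamma|a|)$, with gradient $\O(\gamma|a|/\ell)$. Indeed, this is clear
in the layer, and in the bulk it follows from
$|\nabla\theta|\les1/\ell+\ell/\eta$ and $\mu\ell^2/\eta\les\delta$. By
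\eqref{eq:gamma} and $\gamma|a|\les\delta$,
\begin{equation}\label{eq:dec}
a^\e=ae^{i\theta}+we^{i\omega}+\O(\e^{1/4})\quad\text{in }L^\infty([0,T];H^1\cap L^\infty).
\end{equation}
If $a_0^\e=a_0$, then $\theta=\phi^{(1)}$ and $|\nabla\omega|\les1/\lambda$.
Proposition~\ref{prop:stab} then gives \eqref{eq:conv} with the rate
$\e^{1/4}$. We turn to the general case, in which $\phi^{(1)}$ is given by
Proposition~\ref{prop:euler} with $h_0=2\RE(a_1/a_0)$.

\smallbreak\noindent\emph{Convergence in $L^2$.}
Apply the last assertion of Proposition~\ref{prop:euler} at the points where
$|a|\ge C\eta$, with $C$ large. This yields, everywhere,
\begin{equation}\label{eq:theta}
\big|ae^{i\theta}-ae^{i\phi^{(1)}}\big|\les\min\big(|a|,\ \eta+\|a_1^\e-a_1\|_{W^{K,\infty}}\big).
\end{equation}
With $\eta=\e^{1/4}$, the right hand side tends to zero in
$L^\infty_t(L^2\cap L^\infty)$. By \eqref{eq:dec} and
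Proposition~\ref{prop:stab}, $a^\e\to ae^{i\phi^{(1)}}$ in $L^\infty_tL^2$.

\smallbreak\noindent\emph{Convergence in $H^1$.}
Now fix $\eta$. Let $\theta_\eta$ correspond to \eqref{eq:h0} with $a_1$ in
place of $a_1^\e$, and let $\theta_*$ correspond to $h_0=0$. Set
$\Xi=\nabla(\theta_\eta-\theta_*)$ on $\Omega$, and $\Xi=0$ elsewhere. This
field does not depend on $\e$. By Proposition~\ref{prop:euler},
$|\Xi|\les\ell/\eta$, and $\theta-\theta_\eta$ tends to zero uniformly on
$\Omega$, together with its gradient. Since $|\nabla\theta_*|\les1/\ell$, we
have $|\nabla\omega-\Xi|\les1/\lambda$ for $\e$ small, with a constant
independent of $\eta$. By \eqref{eq:dec},
\[
\nabla a^\e=\nabla(ae^{i\theta})+i\Xi we^{i\omega}+e^{i\omega}\big(\nabla w+iw(\nabla\omega-\Xi)\big)+o(1)
\]
in $L^\infty_tL^2$. The first term converges as $\e\to0$. So does the second
one, by \eqref{eq:dec} and the convergence of $a^\e$ in $L^\infty_tL^2$. The
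third one is $\O(\e^{1/4}+\eta^{\sigma_1})$ by Proposition~\ref{prop:stab}.
As $\eta$ is arbitrary, $(\nabla a^\e)$ is a Cauchy family in
$L^\infty_tL^2$. This proves \eqref{eq:conv}.

\smallbreak\noindent\emph{Uniform convergence.}
For $n=1$, use Sobolev embedding. Let $n=2$ and $2<p<4$. By
\eqref{eq:disp}, $\mathcal S(t,s)$ maps $L^{\tilde p'}$ to $L^{\tilde p}$,
where $1/\tilde p=2/p-1/2$. Interpolating halfway with the bound on $H^2$,
we get
\[
\|\mathcal S(t,s)\|_{W^{1,p'}\to W^{1,p}}\les|\e(t-s)|^{-(1-2/p)},
\]
which is integrable in $s$. With $1/r=1/2-1/p$,
\[
\|g_m(\psi_m)\|_{W^{1,p'}}\les\big\||\psi_m|^{2\sigma_1}+|\psi_m|^{2\sigma_2}\big\|_{L^r}\|\psi_m\|_{H^1}.
\]
Choose $p$ so close to $2$ that $\sigma_1r\ge1$. Duhamel's formula and
\eqref{eq:apriori} then give $\|\psi_m\|_{W^{1,p}}\les\e^{-C}$ for some $C$,
hence $\|w\|_{W^{1,p}}\les\e^{-C-1}$. On the other hand, with
$\eta=\e^{1/4}$, Proposition~\ref{prop:stab} gives
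$\|w\|_{L^k}\le C_k\e^c$ for all $2\le k<\infty$, where
$c=\min(1,\sigma_1)/4$. In the Gagliardo--Nirenberg inequality
$\|w\|_{L^\infty}\le C_k\|w\|_{L^k}^{1-\alpha}\|w\|_{W^{1,p}}^\alpha$, the
exponent $\alpha$ tends to zero as $k\to\infty$. Thus $w\to0$ uniformly, and
we conclude by \eqref{eq:dec} and \eqref{eq:theta}.

\section{Necessity of the Lipschitz condition}\label{sec:nec}

Assume (ii). We first recover the Euler system. We then show that a pressure
violating (i) makes the second differences of $\phi$ too large.

Let $a^\e=u^\e e^{-i\phi/\e}$, let $\mathsf a$ be its limit, and set
$\rho=|\mathsf a|^2$. With the continuous function
$W=-(\d_t\phi+\frac12|\nabla\phi|^2+V)$, we have
\[
i\e\big(\d_t+\nabla\phi\cdot\nabla+\tfrac12\Delta\phi\big)a^\e+\tfrac{\e^2}2\Delta a^\e=\big(f(|a^\e|^2)-W\big)a^\e.
\]
The left hand side tends to zero in $\mathcal D'$, and $f(|a^\e|^2)a^\e$ is
locally equi-integrable by \eqref{eq:apriori}. Hence $W=f(\rho)$ almost
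everywhere on $\{\rho>0\}$. By \eqref{eq:apriori} again, $\e\nabla a^\e$ is
bounded in $L^2_{\rm loc}$, so it tends weakly to zero. The current
\[
\e\IM(\bar u^\e\nabla u^\e)=|a^\e|^2\nabla\phi+\IM(\bar a^\e\e\nabla a^\e)
\]
therefore converges to $\rho\nabla\phi$. It follows that
$\d_t\rho+\DIV(\rho\nabla\phi)=0$, with $\rho_{\mid t=0}=|a_0|^2$. The flow
$X$ of $\nabla\phi$ is bi-Lipschitz, and
$\rho(t,X(t,y))=|a_0(y)|^2/\det\nabla X(t,y)$ almost everywhere. By
\eqref{eq:power} and the continuity of $W$,
\begin{equation}\label{eq:W}
W(t,X(t,y))\simeq f(|a_0(y)|^2),\quad\forall(t,y)\in[0,T]\times\Omega_0.
\end{equation}

Suppose that (i) fails. By Lemma~\ref{lem:ell}, there are points $x_j,y_j$
such that
\[
c_0(y_j)>j\big(c_0(x_j)+r_j\big),\quad r_j=|x_j-y_j|>0.
\]
Then $r_j\to0$. Let $M_j=\max_{|z|\le1}|a_0(x_j+r_jz)|$, so that
\begin{equation}\label{eq:Mj}
f(M_j^2)\ge j^2r_j^2,\quad f(M_j^2)\ge j^2f(|a_0(x_j)|^2).
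\end{equation}
By \eqref{eq:power} and $K\sigma_1\ge1$, we infer $r_j^K=o(M_j)$ and
$a_0(x_j)=o(M_j)$. Taylor's formula shows that, along a subsequence,
$a_0(x_j+r_jz)/M_j$ converges locally uniformly to a polynomial $\Pi\ne0$
with $\Pi(0)=0$. Choose $e\in\R^n$ and $d>0$ such that $|\Pi|\ge2d$ on the
two balls $B(\pm e,2d)$. Given $\varsigma>0$, choose $z_0$ with $|z_0|<d$
and $0<|\Pi(z_0)|<\varsigma$.

Set $\xi(t)=X(t,x_j+r_jz_0)$, $k=r_je$, and
\[
\Gamma(t)=\phi(t,\xi(t)+k)+\phi(t,\xi(t)-k)-2\phi(t,\xi(t)).
\]
We have $|\Gamma(t)|\les\|\nabla^2\phi(t)\|_{L^\infty}r_j^2$. Since
$\d_t\phi+\dot\xi\cdot\nabla\phi=-W-V-\frac12|\nabla\phi-\dot\xi|^2+\frac12|\dot\xi|^2$
and $\nabla^2V$ is bounded,
\[
\dot\Gamma\le2W(t,\xi)-W(t,\xi+k)-W(t,\xi-k)+Cr_j^2.
\]
Write $\xi(t)\pm k=X(t,y_\pm(t))$. Then
$|y_\pm(t)-(\xi(0)\pm k)|\les r_j\int_0^t\|\nabla^2\phi\|_{L^\infty}$. Fix
$t_*>0$, independent of $j$ and $\varsigma$, such that this distance is at
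most $dr_j$ on $[0,t_*]$, and such that $\nabla^2\phi(t_*)\in L^\infty$. For
$t\le t_*$ and large $j$,
\[
|a_0(y_\pm(t))|\ge dM_j,\quad0<|a_0(\xi(0))|\le\varsigma M_j.
\]
By \eqref{eq:W} and \eqref{eq:power},
$\dot\Gamma\le(C\varsigma^{2\sigma_1}-c)f(M_j^2)+Cr_j^2$, where $c,C>0$ do
not depend on $j$ or $\varsigma$. Take $\varsigma$ small. Then
\eqref{eq:Mj} gives $\Gamma(t_*)-\Gamma(0)\le t_*(C-cj^2/2)r_j^2$, whereas
the left hand side is $\O(r_j^2)$. This contradiction completes the proof of
Theorem~\ref{theo:main}.

\section{The case of smooth nonlinearities}\label{sec:smooth}

We prove Theorem~\ref{theo:smooth}, following the strategy of \cite{CR}. The
assumptions on $f$ give $y|f''(y)|\les f'(y)$ on bounded sets. Hence the
Hessian of $z\mapsto f(|z|^2)$ is locally $\O(f'(|z|^2))$.

\subsection{Profiles}

With $v=\nabla\varphi$, \eqref{eq:lim2} becomes
\begin{align*}
Dv+v\cdot\nabla v+(\nabla^2\eik)v+\nabla f(|a|^2)&=0,\\
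Da+v\cdot\nabla a+\tfrac12a(\DIV v+\Delta\eik)&=0.
\end{align*}
For an integer $s>n/2+3$, and with $f'=f'(|a|^2)$, consider
\[
e_s^2=\|v\|_{H^s}^2+\|a\|_{H^{s-1}}^2+4\sum_{|\alpha|=s}\int f'|\d^\alpha a|^2.
\]
In $\frac12\frac d{dt}e_s^2$, the coupling terms with $s+1$ derivatives add
up, after an integration by parts, to
$2\sum_{|\alpha|=s}\int\d^\alpha v\cdot\RE(\nabla(f'\bar a)\d^\alpha a)$.
Here, as in all the other terms, the derivatives of order $s$ of $a$ carry a
coefficient $\O(f')$. Moreover, $(D+v\cdot\nabla)f'=\O(f')$, and the
commutators of $D$ with $\d^\alpha$ have bounded coefficients. Moser's
inequalities give
\[
\frac d{dt}e_s^2\le C_s\big(\|(v,a)\|_{W^{2,\infty}}\big)e_s^2.
\]
This estimate holds uniformly for the nonlinearities $f(y)+\nu y$,
$0<\nu\le1$. For these, the system is symmetric hyperbolic, with bounded
coefficients in the coordinates given by the flow $x(t,y)$. Letting
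$\nu\to0$, we obtain a solution in $C([0,T];H^\infty)$. We recover $\varphi$
as in Proposition~\ref{prop:euler}. The same functional, with the same
weight $f'(|a|^2)$, and the same regularization show that the linearized
system is solvable in $C([0,T];H^\infty)$, for data and sources in
$H^\infty$.

Given $J$, we can thus construct, by induction on $j$,
\[
A=a+\sum_{j=1}^J\e^ja^{(j)},\quad\Psi=\varphi+\sum_{j=1}^J\e^j\varphi^{(j)},
\]
with $A_{\mid t=0}=a_0^\e$ and $\Psi_{\mid t=0}=0$, solving the system of
\cite{Gr} up to $\O(\e^{J+1})$ in every $H^s$:
\[
D\Psi+\tfrac12|\nabla\Psi|^2+f(|A|^2)=\O(\e^{J+1}),\quad LA-i\tfrac\e2\Delta A=\O(\e^{J+1}).
\]
Here $\Phi$ and $L$ are defined from $\Psi$ as in Section~\ref{sec:conv}.
The profiles depend on $\e$ through $a_1^\e$ only, and are bounded in every
$H^s$. As $\e\to0$, $\varphi^{(1)}$ converges to a limit $\phi^{(1)}$.

\subsection{Stability}

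Let $s>n/2$ be an integer, and $J=4s+4$. The problem for
$u^\e e^{-i\eik/\e}$ is semilinear. It has a unique local solution in
$H^\infty$, which persists as long as it is bounded. The difference
$w=u^\e e^{-i\Phi/\e}-A$ vanishes at $t=0$, and solves
\begin{equation}\label{eq:lin}
Lw=-i\e\mathcal Hw+\mathcal G,\quad\mathcal Hz=-\tfrac12\Delta z+2\e^{-2}f'(|A|^2)\RE(\bar Az)A.
\end{equation}
As long as $\|w\|_{H^s}\le1$, we have
$\|\mathcal G\|_{H^s}\les\e^J+\e^{-1}\|w\|_{H^s}^2$. Set
\[
\mathcal N(z)^2=\|z\|_{L^2}^2+\RE\int\bar z\,\mathcal Hz,\quad\text{so that }
\|z\|_{H^1}\les\mathcal N(z)\les\e^{-1}\|z\|_{H^1}.
\]
Any solution $z$ of an equation of the form \eqref{eq:lin} satisfies
$\frac d{dt}\mathcal N(z)\les\mathcal N(z)+\mathcal N(\mathcal G)$, as in
\cite[Lemma~1]{CR}. Indeed, $\mathcal H$ is symmetric for the real inner
product, so $-i\e\mathcal Hz$ does not contribute to the derivative of
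$\RE\int\bar z\,\mathcal Hz$. Write $f'=f'(|A|^2)$ and
$\mathsf r=\RE(\bar Az)$. Since $LA=\O(\e)$, the transport part of the
equation changes $\mathsf r$ and $f'$, along the flow of $\nabla\Phi$, at
the rates $\O(|\mathsf r|+\e|z|)$ and $\O(f'+\e|A||f''|)$. As
$|A||f''||\mathsf r|\les f'|z|$, all the resulting terms are bounded by
\[
C\mathcal N(z)^2+C\e^{-1}\int f'|\mathsf r||z|\les\mathcal N(z)^2.
\]
The same bound holds for the contribution of $\mathcal H$ to the derivative
of $\|z\|_{L^2}^2$.

Apply this estimate to $z=\d^\alpha w$, $|\alpha|\le s-1$. The commutator
$[\d^\alpha,L]$ has real coefficients, bounded with all their derivatives,
so
\begin{align*}
\mathcal N([\d^\alpha,L]w)&\les\sum_{|\alpha'|\le|\alpha|}\mathcal N(\d^{\alpha'}w),\\
\mathcal N(i\e[\d^\alpha,\mathcal H]w)&\les\e^{-2}\sum_{|\alpha'|<|\alpha|}\mathcal N(\d^{\alpha'}w).
\end{align*}
Thus $Y=\sum_{|\alpha|\le s-1}\e^{2|\alpha|}\mathcal N(\d^\alpha w)$
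satisfies $\|w\|_{H^s}\les\e^{-2s}Y$ and
\[
\dot Y\les Y+\e^{4s+3}+\e^{-4s-2}Y^2,\quad Y(0)=0.
\]
For small $\e$, a continuity argument shows that the solution exists on
$[0,T]$, with $Y\les\e^{4s+3}$. Hence
\[
u^\e e^{-i\phi/\e}=(A+w)e^{i(\Psi-\varphi)/\e}=ae^{i\varphi^{(1)}}+\O(\e)\quad\text{in }L^\infty([0,T];H^s).
\]
For $\e$ bounded away from zero, the local existence time is bounded below.
Decreasing $T$ once covers these values, and Theorem~\ref{theo:smooth}
follows.

\begin{rema}\label{rem:large}
For given $n$ and $s$, this section uses only the bound $y|f''|\les f'$ and
finitely many derivatives of $z\mapsto f(|z|^2)$. So in every dimension, the
convergence holds in $H^s$, and in particular uniformly, for $f(y)=y^\sigma$
with $\sigma$ real and large enough in terms of $n$ and $s$.
\end{rema}

\end{document}
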